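\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Concavity in all dimensions]{Concavity of solutions to semilinear equations in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give sufficient conditions for a solution of $-\Delta u=f(u)$, vanishing on the boundary of a convex domain in $\R^n$, to be concave. The first compares the domain with ellipsoids and paraboloids. It applies in every dimension, and for $n=2$ it contains the criteria of Kosmodem'yanskii and of Chau--Weinkove. The second is an affine invariant pinching condition, with a constant independent of the dimension.

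In the plane we also determine exactly which domains have concave solutions on all of their affine images.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded convex domain whose boundary is smooth with positive principal curvatures, and $f$ is a smooth function with $f(0)=1$. We study solutions $u\in C^\infty(\ov\Omega)$ of
\begin{equation}\label{main}
-\Delta u=f(u),\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
When $f=1$, the solution is the \emph{torsion function} of $\Omega$.

Convexity of $\Omega$ does not force $u$ to be concave \cite{KM}, and Steinerberger \cite{S} asked for conditions on $f$ and $\Omega$ which do. Two such conditions are known, both in the plane. Kosmodem'yanskii \cite{K} proved that the torsion function is concave if $\Omega$ lies inside each parabola having third order contact with $\partial\Omega$. Chau and Weinkove \cite[Theorem 1.1]{CW} treated all concave nonincreasing $f$, under a condition comparing $\Omega$ with circumscribed ellipses. They left the following open \cite[Section 1]{CW}.

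\begin{question}\label{q1}
Is there a criterion of this kind when $n\ge3$?
\end{question}

Both planar proofs examine a boundary point at which concavity is about to fail. The resulting inequality involves the Hessian of $|\nabla u|$ along $\partial\Omega$, and the local information at that point controls this Hessian in only one direction. We control the other $n-2$ directions by comparing $\Omega$ with its own rotations.

To state the result we need some quantities which depend only on $\Omega$. At $p\in\partial\Omega$ let $\nu_p$ be the outward normal, $\II>0$ the second fundamental form and $A$ the shape operator. Put $H=\tr A$ and $|A|^2=\tr A^2$, and let $\kappa$ and $\bar\kappa$ be the least and greatest principal curvatures. Let $\tau=\tau(p)$ be the least constant such that
$$|(\nabla_X\II)(Y,Y)|\le\tau\,\II(X,X)^{1/2}\,\II(Y,Y)\qquad\text{for all }X,Y\in T_p\partial\Omega.$$

Let $h(\nu)=\sup_{x\in\Omega}x\cdot\nu$ be the support function. For a unit vector $X\in T_p\partial\Omega$, let $R_t$ be the rotation through the angle $t$ in the plane of $\nu_p$ and $X$, turning $\nu_p$ towards $X$. Set $h^{(j)}=\partial_t^j|_{t=0}(h\circ R_t)$. For a $1$-homogeneous function $\varphi$ write $[\varphi]_p(\nu)=\varphi(\nu)-D\varphi(\nu_p)\cdot\nu$, and define
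\begin{equation}\label{lambda}
\lambda_j(p)=\sup_{X}\ \sup_{|\nu|=1,\ \nu\ne\nu_p}\frac{[h^{(j)}]_p(\nu)}{[h]_p(\nu)},\qquad j=1,2.
\end{equation}
The denominator $h(\nu)-p\cdot\nu$ is comparable to $|\nu-\nu_p|^2$. Hence $\lambda_j$ is bounded in terms of the $C^{j+2}$ norm of $h$. It is unchanged by similarities and vanishes for a ball. Finally, put
$$a_1=\bar\kappa\lambda_1^2,\qquad
a_2=\left(\frac{\tau H}{H+2\kappa}+\sqrt{\frac{2(\lambda_2-1)_+\,(|A|^2-\kappa^2)}{H+2\kappa}}\right)^2,$$
and
$$\Gamma=H+\min(a_1,a_2).$$

Our main result answers Question \ref{q1}.

\begin{theorem}\label{thm1}
Let $n\ge2$ and let $u$ solve \eqref{main}. Suppose that the following hold.
\begin{enumerate}
\item For every $p\in\partial\Omega$ there is a concave quadratic polynomial $w$ with $\Delta w=-1$, $w\ge0$ on $\Omega$, $w(p)=0$ and
$$\Gamma(p)\,|\nabla w(p)|\le1.$$
\item $f'\le0$ and $f''\le0$ on $[0,\max u]$.
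\end{enumerate}
Then $u$ is concave. The same is true if \textup{(1)} is replaced by the weaker condition
\begin{equation}\label{grad}
\Gamma\,|\nabla u|\le1\quad\text{on }\partial\Omega.
\end{equation}
\end{theorem}

\begin{remark}\label{rem1}\
\begin{enumerate}
\item[(i)] If $n=2$ then $|A|=\kappa$, so $\lambda_2$ drops out. With $K$ the curvature and $s$ the arclength,
$$\Gamma\le H+a_2=K\left(1+\frac{K_s^2}{9K^4}\right).$$
When $\{w>0\}$ is an ellipse, the inequality $(H+a_2)|\nabla w(p)|\le1$ is exactly the hypothesis of Chau and Weinkove; see the computation of $|\nabla w(p)|$ in \cite[Section 2]{CW}. When $\{w=0\}$ is the third order contact parabola, it holds with equality (Section \ref{sec4}). So Theorem \ref{thm1} contains the theorems of both \cite{CW} and \cite{K}.

\item[(ii)] If all principal curvatures are at least $1$, then at each $p$ there is a tangent unit ball containing $\Omega$. Thus (1) holds whenever $\Gamma\le n$. The unit ball has $\Gamma=n-1$, so after scaling, (1) holds on a $C^3$ neighborhood of the ball which does not depend on $f$.

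\item[(iii)] Since $u_{\nu\nu}=H|\nabla u|-1$ on $\partial\Omega$, the inequality $H|\nabla u|\le1$ is necessary for concavity. On a ball it coincides with \eqref{grad}.

\item[(iv)] On \emph{every} $\Omega$, the solution is concave if (2) holds and $f'(0)\le-\sup\Gamma^2$. This follows from \eqref{absorb} below.

\item[(v)] The assumption $f'\le0$ can be dropped, at the price of a stronger form of \eqref{grad}. See Proposition \ref{prop}.
\end{enumerate}
\end{remark}

For $n\ge3$, Theorem \ref{thm1} does not cover ellipsoids of large eccentricity. Our second result covers all ellipsoids, together with a neighborhood whose size depends on neither the eccentricity nor the dimension. Norms of derivatives are their norms as multilinear forms.

\begin{theorem}\label{thm2}
Let $\Omega_0\subset\R^n$ be a bounded smooth convex domain. Suppose that $w\in C^\infty(\ov{\Omega}_0)$ vanishes on $\partial\Omega_0$ and satisfies
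$$0<w\le\tfrac12,\qquad |D^2w+I|,\ |D^3w|,\ |D^4w|\le\tfrac1{30}\qquad\text{in }\Omega_0.$$
Let $\Omega=T(\Omega_0)$, where $T$ is any affine map taking the unit ball to an ellipsoid, with semi-axes $r_1,\dots,r_n$. If $u$ solves \eqref{main} and
$$f''\le0,\qquad|f'|\le\tfrac1{30}\textstyle\sum_ir_i^{-2}\qquad\text{on }[0,\max u],$$
then $D^2u<0$ on $\ov\Omega$. In particular, every affine image of $\Omega_0$ has a concave torsion function.
\end{theorem}

It is then natural to ask which domains have this last property. In the plane the answer is exactly Kosmodem'yanskii's class. Recall that a convex curve has \emph{nonnegative affine curvature} if
\begin{equation}\label{aff}
9K^4+3KK_{ss}-5K_s^2\ge0.
\end{equation}

\begin{theorem}\label{thm3}
If every affine image of $\Omega\subset\R^n$ has a concave torsion function, then the boundary of every two dimensional section of $\Omega$ satisfies \eqref{aff}. For $n=2$ the following are equivalent.
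\begin{enumerate}
\item[(a)] $\partial\Omega$ satisfies \eqref{aff}.
\item[(b)] $\Omega$ lies inside each of its third order contact parabolas.
\item[(c)] On every affine image of $\Omega$, every solution of \eqref{main} for which $f'\le0$ and $f''\le0$ on $[0,\max u]$ is concave.
\item[(d)] Every affine image of $\Omega$ has a concave torsion function.
\end{enumerate}
\end{theorem}

The new point here is necessity. The equivalence of (a) and (b) is classical affine geometry, and (b)$\Rightarrow$(d) is due to \cite{K}.

Two natural statements remain unproved when $n\ge3$. We do not know whether \eqref{aff} for all sections is sufficient for (d). Nor do we know whether $u$ is concave on every ellipsoid for every concave nonincreasing $f$, with no bound on $f'$.

We close with some comments on related work and on the origin of our tools. The square root of the torsion function is always concave \cite{M,Ken}, while for general $f$ even the superlevel sets of $u$ need not be convex \cite{HNS}. Small perturbations of a fixed ellipsoid have concave torsion functions by continuity \cite{HNST}. That concavity propagates from the boundary was shown, in increasing generality, in \cite{KM,S,CW}.

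The computation at a degenerate boundary point in Section \ref{section2} extends those of \cite{K,CW}. Nguyen and Stancu \cite{NS} recently combined a computation of this type with a deformation, as we do, for the Ornstein--Uhlenbeck torsion function of an ellipse. The use of support functions of level sets follows Longinetti and Salani \cite{LS}, and differentiating along rotations is a standard device in boundary estimates \cite{CNS}. Claim \ref{claim2} adapts the concavity maximum principle of Korevaar and Kennington \cite{Kor,Ken}, in the form used for Minkowski sums \cite{B,C}. The idea in Section \ref{section3} of dividing by a defining function and adding four variables is due to Krylov \cite{Kr}.

Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{section2} and \ref{section3}. Section \ref{sec4} returns to the contact parabola condition and proves Theorem \ref{thm3}.

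\section{Proof of Theorem \ref{thm1}}\label{section2}

Under (2) we have $f(u)\le1$, so $u\le w$ for each polynomial $w$ in (1). Since equality holds at $p$, we get $|\nabla u(p)|\le|\nabla w(p)|$. Thus (1) implies \eqref{grad}, and it suffices to prove concavity under \eqref{grad}.

Put $M=\max u$ and $m=\max_{[0,M]}f$. Except where we say otherwise, we use only that $f(0)=1$ and $f''\le0$ on $[0,M]$. Under (2), $m=1$.

At a maximum point of $u$ we have $f(M)\ge0$, and $f(M)=0$ is excluded by the strong maximum principle for $M-u$. Hence $f>0$ on $[0,M]$. Let $\cL=\Delta+f'(u)$. Concavity of $f$ gives
\begin{equation}\label{Lu}
\cL u=uf'(u)-f(u)\le-1.
\end{equation}
So $u+\delta$ is a positive strict supersolution for small $\delta>0$, and $\cL$ satisfies the maximum principle. For a constant vector $e$ we have $\cL u_{ee}=-f''(u)u_e^2\ge0$. We recover \cite[Theorem 1.2]{CW}:
\begin{equation}\label{propagate}
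D^2u\le0\text{ on }\partial\Omega\quad\Longrightarrow\quad u\text{ is concave}.
\end{equation}

\subsection*{The Hessian near the boundary}
In this section $s$ denotes a value of $u$. For small $s\ge0$ the set $\{u\ge s\}$ is smooth and convex with positive principal curvatures. Let $h(\nu,s)$ be its support function. For functions of $\nu$, the symbol $\nabla$ denotes differentiation on the unit sphere. The point of $\{u=s\}$ with outward normal $\nu$ is $x(\nu,s)=h\nu+\nabla h$, and the shape operator there is $A=(\nabla^2h+hI)^{-1}$. Define
$$k=-h_s=\frac1{|\nabla u|},\qquad\sigma=\frac{\nabla k}k,\qquad N=\frac{\nabla^2k+kI}k,\qquad a=A\sigma\cdot\sigma.$$
Then $x_s=-k(\nu+\sigma)$. Differentiating $\nabla u(x(\nu,s))=-\nu/k$ in $\nu$ and in $s$ gives, for $X,Y\perp\nu$,
$$D^2u(X,Y)=-\frac{AX\cdot Y}k,\quad D^2u(\nu+\sigma,X)=0,\quad D^2u(\nu+\sigma,\nu+\sigma)=-\frac{k_s}{k^3}.$$
It follows that $u_{\nu\nu}=-k_s/k^3-a/k$, and the equation becomes
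\begin{equation}\label{F}
F:=f(s)k-H-a=\frac{k_s}{k^2}.
\end{equation}
Moreover, $D^2u\le0$ at $x(\nu,s)$ if and only if $F(\nu,s)\ge0$.

We next estimate $\sigma$ and $N$ on the boundary. Fix $p\in\partial\Omega$ and a unit vector $X\perp\nu_p$, and let $R_t=e^{tJ}$ be the corresponding rotations.

\begin{claim}\label{claim1}
At $p$ we have $|\sigma|\le(2m-1)\lambda_1$. In particular, $a\le(2m-1)^2a_1$.
\end{claim}

\begin{proof}
Let $b=Dh^{(1)}(\nu_p)$, computed for $s=0$, and set
$$Z=(Jx+b)\cdot\nabla u,\qquad S=2mu-(x-p)\cdot\nabla u.$$
Then $\cL Z=0$ because $J$ is skew, and $\cL S=2m\cL u+2f(u)\le0$ by \eqref{Lu}. Since $h^{(1)}(\nu,s)=-Jx(\nu,s)\cdot\nu$, at the point $x(\nu,s)$ we have
$$Z=\frac{h^{(1)}(\nu,s)-b\cdot\nu}k,\qquad S=2ms+\frac{h(\nu,s)-p\cdot\nu}k.$$
By \eqref{lambda}, $Z\le\lambda_1S$ on $\partial\Omega$. Replacing $X$ by $-X$ in \eqref{lambda} shows that $\lambda_1\ge0$, so the maximum principle gives $Z\le\lambda_1S$ in $\Omega$. Along $x(\nu_p,s)$,
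$$Z=-s\,\sigma\cdot X+o(s),\qquad S=(2m-1)s+o(s).$$
Hence $-\sigma\cdot X\le(2m-1)\lambda_1$, and $X$ was arbitrary.
\end{proof}

\begin{claim}\label{claim2}
If also $f'\le0$ on $[0,M]$, then $N\ge-(\lambda_2-1)_+I$ at $p$.
\end{claim}

\begin{proof}
Fix $\lambda>\max(\lambda_2,1)$, let $\ve>0$ be small, and put $r=1+\lambda\ve^2/2$. The functions $u_\pm=u\circ R_{\pm\ve}$ solve \eqref{main} on domains $\Omega_\pm$ with support functions $h\circ R_{\pm\ve}$. Let $p_\pm\in\partial\Omega_\pm$ be the points with normal $\nu_p$, and let $q$ be their midpoint.

The support function of $\frac12(\Omega_++\Omega_-)$ is $h_\ve=h+\frac{\ve^2}2h^{(2)}+O(\ve^4)$, where the error is measured in $C^2$. By \eqref{lambda}, $[h_\ve]_p\le r[h]_p$ for small $\ve$. Since $Dh_\ve(\nu_p)=q$, this says that
$$\tfrac12(\Omega_++\Omega_-)\subset\tilde\Omega:=q+r(\Omega-p).$$
On $\tilde\Omega$ put $\tilde u(x)=r^2u(p+(x-q)/r)$, so that $-\Delta\tilde u=f(\tilde u/r^2)$. Write $v_\pm=\sqrt{u_\pm}$ and $\tilde v=\sqrt{\tilde u}$. We show that
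\begin{equation}\label{BM}
\frac{v_+(x_+)+v_-(x_-)}2\le\tilde v\Big(\frac{x_++x_-}2\Big)\qquad\text{for }x_\pm\in\ov\Omega_\pm.
\end{equation}

Suppose instead that the left side minus the right side has a positive maximum, at $(x_+,x_-)$. At least one of $x_\pm$ is interior, so their midpoint is interior to $\tilde\Omega$. Since $v_\pm$ have infinite inward slope at the boundary, both $x_\pm$ are then interior. The three gradients have a common value $P$. Define
$$\phi(v)=\frac v{|P|^2+\frac12f(v^2)},\qquad0\le v\le\sqrt M.$$
The denominator is positive, concave and nonincreasing, so $\phi$ is convex and strictly increasing. At the three points we have $\tilde v<\frac12(v_++v_-)\le\sqrt M$. Using $r\ge1$ and $f'\le0$,
$$-\Delta v_\pm=\frac1{\phi(v_\pm)},\qquad-\Delta\tilde v=\frac{|P|^2+\frac12f(\tilde v^2/r^2)}{\tilde v}\ge\frac1{\phi(\tilde v)}.$$
Let $\alpha_\pm=\phi(v_\pm)$ and $\bar\alpha=\frac12(\alpha_++\alpha_-)$. Apply the second derivative test to the variations $x_\pm+t\alpha_\pm e_i$ and sum over $i$. This gives
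$$-\bar\alpha=\tfrac12(\alpha_+^2\Delta v_++\alpha_-^2\Delta v_-)\le\bar\alpha^2\Delta\tilde v\le-\bar\alpha^2/\phi(\tilde v).$$
Thus $\phi(\tilde v)\ge\bar\alpha\ge\phi(\frac12(v_++v_-))>\phi(\tilde v)$, which is absurd. This proves \eqref{BM}.

Now take $x_\pm=p_\pm-d\nu_p$ in \eqref{BM}, divide by $\sqrt d$, and let $d\to0$:
$$\tfrac12\big(k(R_\ve\nu_p)^{-1/2}+k(R_{-\ve}\nu_p)^{-1/2}\big)\le r^{1/2}k(\nu_p)^{-1/2}.$$
The curve $R_t\nu_p$ is a great circle, so the terms of order $\ve^2$ give
$$-\frac{\nabla^2k(X,X)}k+\frac32(\sigma\cdot X)^2\le\lambda.$$
Hence $N(X,X)\ge1-\lambda$. Let $\lambda$ decrease to $\max(\lambda_2,1)$.
\end{proof}

\subsection*{A deformation}
Assume for a contradiction that $u$ is not concave. For $t\ge0$ put $f_t(s)=f(s)-ts$. The functions $0$ and $u$ are a subsolution and a supersolution of \eqref{main} with $f_t$ in place of $f$, so this problem has a solution $u_t\le u$. Positive solutions with values in $[0,M]$ are unique, because $f_t(s)/s$ is strictly decreasing \cite{BO}. By uniqueness and Schauder estimates, $u_0=u$ and $u_t$ depends continuously on $t$ in $C^\infty(\ov\Omega)$. The Hopf lemma gives
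\begin{equation}\label{strict}
|\nabla u_t|<|\nabla u|\quad\text{on }\partial\Omega,\qquad t>0.
\end{equation}
Everything proved so far applies to $u_t$ and $f_t$, and $\max f_t\le m$.

Suppose that $\omega=t-f'(0)>0$, so that $f_t(s)\le1-\omega s$. Let $d$ be the distance to a tangent plane of $\partial\Omega$. Comparison with $(1-e^{-\sqrt\omega d})/\omega$ yields
\begin{equation}\label{absorb}
|\nabla u_t|\le(t-f'(0))^{-1/2}\quad\text{on }\partial\Omega.
\end{equation}
By \eqref{absorb} and Claim \ref{claim1}, the function $F$ of $u_t$ is positive on $\partial\Omega$ for large $t$. For $t=0$ it is negative somewhere on $\partial\Omega$, by \eqref{propagate}. Hence there is $t>0$ for which its minimum over $\partial\Omega$ is zero, attained at a point $p$.

From now on $k,\sigma,N,a,F$ refer to this $u_t$. By \eqref{propagate}, $u_t$ is concave, so $F\ge0$ for all small $s\ge0$. At $p$ we therefore have
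$$k=H+a,\qquad\nabla F=0,\qquad F_s\ge0.$$
Put $\xi=A\sigma$.

We first use $F_s\ge0$. By \eqref{F}, at $p$ we have $k_s=0$ and $\sigma_s=\nabla(kF)=0$. Since $(A^{-1})_s=-kN$, we also have $A_s=kANA$. Hence
\begin{equation}\label{normal}
0\le\frac{F_s}k=f_t'(0)-\tr(ANA)-N(\xi,\xi).
\end{equation}

Next we use $\nabla_\xi F=0$. Moving the normal with velocity $\xi$ moves the boundary point with velocity $\sigma$. Writing $\nabla^\partial$ for differentiation on $\partial\Omega$, and using $\nabla\sigma=N-I-\sigma\otimes\sigma$, we obtain
$$2N(\xi,\xi)=ka+2a^2+2|\xi|^2-\nabla^\partial_\sigma H-(\nabla^\partial_\sigma\II)(\sigma,\sigma).$$
The last two terms together are at most $\tau\sqrt a\,(H+a)=\tau k\sqrt a$ in absolute value. Also $|\xi|^2\ge\kappa a$ and $a+\kappa\ge\kappa k/H$. Therefore
\begin{equation}\label{tangential}
2N(\xi,\xi)\ge k\sqrt a\,(c\sqrt a-\tau),\qquad c:=1+\frac{2\kappa}H.
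\end{equation}

We now bring in (2) and \eqref{grad}. By \eqref{strict} we have $k>\Gamma(p)$, that is, $a>\min(a_1,a_2)$. Claim \ref{claim1} gives $a\le a_1$, so $a>a_2$. In particular $\sigma\ne0$. Complete $e_1=\sigma/|\sigma|$ to an orthonormal basis $e_1,\dots,e_{n-1}$ of $T_p\partial\Omega$. Then \eqref{normal} reads
\begin{equation}\label{split}
f'(0)-t\ge\big(1+|\sigma|^{-2}\big)N(\xi,\xi)+\sum_{j=2}^{n-1}N(Ae_j,Ae_j).
\end{equation}
Let $E=(\lambda_2-1)_+(|A|^2-\kappa^2)$. By Claim \ref{claim2} the sum in \eqref{split} is at least $-E$. The inequality $a>a_2$ says that $\sqrt a>\tau/c+\sqrt{2E/(cH)}$, so \eqref{tangential} and $k\ge H$ give $N(\xi,\xi)>E$. Thus the right side of \eqref{split} is positive while the left side is negative. This contradiction proves Theorem \ref{thm1}. \qed

\medskip

The same argument applies to nonlinearities which are not monotone.

\begin{proposition}\label{prop}
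Let $u$ solve \eqref{main}, with $f''\le0$ on $[0,\max u]$ and $\alpha:=f'(0)>0$. Put $m=\max f(u)$. Then $u$ is concave provided that at each boundary point one of the following holds.
\begin{enumerate}
\item[(i)] $\big(H+(2m-1)^2a_1\big)|\nabla u|\le1$.
\item[(ii)] $n=2$, $\gamma:=1-\frac23\alpha|\nabla u|^2>0$, and $(K+\gamma^{-2}a_2)|\nabla u|\le1$.
\end{enumerate}
On a ball, \textup{(i)} is also necessary.
\end{proposition}

\begin{proof}
If $u$ is not concave, we find $t>0$ and $p$ as above, with \eqref{normal} and \eqref{tangential}. If (i) holds at $p$, then \eqref{strict} gives $a>(2m-1)^2a_1$, contrary to Claim \ref{claim1}.

If (ii) holds at $p$, then $c=3$ and $a_2=\tau^2/9$, and \eqref{strict} gives $\sqrt a>\tau/(3\gamma)$. The sum in \eqref{split} is empty, and $1+|\sigma|^{-2}=k/a$. Hence
$$\alpha>\frac{k^2}2\Big(3-\frac\tau{\sqrt a}\Big)\ge\frac32k^2(1-\gamma)=\alpha k^2|\nabla u(p)|^2>\alpha,$$
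a contradiction. The last assertion follows from Remark \ref{rem1}(iii).
\end{proof}

\begin{remark}
These hypotheses can again be checked by comparison. Let $w$ be the torsion function of an ellipsoid containing $\Omega$ and tangent to it at $p$, and suppose that $\alpha\max w<1$. From $u\le(1+\alpha M)w$ we get
$$m\le\frac1{1-\alpha\max w},\qquad|\nabla u(p)|\le\frac{|\nabla w(p)|}{1-\alpha\max w}.$$
Both (i) and (ii) may be tested with these upper bounds.
\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{section3}

Put $\ve=1/30$ and $\omega=\sum r_i^{-2}$. After rigid motions we may take $T=\mathrm{diag}(r_1,\dots,r_n)$. Replace $u$ by $\omega\,u\circ T$ and $f$ by $f(\cdot/\omega)$. The equation becomes
$$Lu:=\sum_i\theta_iu_{ii}=-f(u)\quad\text{in }\Omega_0,\qquad\theta_i>0,\quad\sum_i\theta_i=1,$$
with $f(0)=1$, $|f'|\le\ve$ and $f''\le0$. We must prove estimates which do not depend on the $\theta_i$.

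The function $Q=u/w$ is smooth and positive on $\ov\Omega_0$. We regard it as a function on the smooth closed hypersurface
$$\Sigma=\{(x,z)\in\ov\Omega_0\times\R^4:\ |z|^2=2w(x)\}.$$
Note that $|z|\le1$ on $\Sigma$. The vector fields $V_{i\alpha}=z_\alpha\partial_{x_i}+w_i\partial_{z_\alpha}$ are tangent to $\Sigma$, and
$$\cT Q:=\frac12\sum_i\theta_i\sum_{\alpha=1}^4V_{i\alpha}^2Q=wLQ+2\sum_i\theta_iw_iQ_i.$$
So, with $\beta=-Lw\in[1-\ve,1+\ve]$, the equation takes the form
\begin{equation}\label{Q}
\cT Q=\beta Q-f(u),\qquad u=\tfrac12|z|^2Q.
\end{equation}
Since $|f(u)-1|\le\ve Q/2$, evaluating \eqref{Q} at the extrema of $Q$ gives
\begin{equation}\label{Q0}
\tfrac{20}{21}\le Q\le\tfrac{20}{19}.
\end{equation}

When $w=\frac12(1-|x|^2)$, the $V_{i\alpha}$ are rotations of a sphere, and they preserve the size of all derivatives. In general they nearly do so, and we use this to bound the second derivatives of $Q$.

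Consider the manifold of $2$-jets $(P,P',P'')$ of curves $P=(x,z)$ in $\Sigma$, with $(P',P'')\ne0$. Primes on functions of $P$ denote derivatives along the curve. Define
$$\Phi=(Q\circ P)'',\qquad\Psi=\big(|P'|^4+|P''|^2\big)^{1/2},\qquad\Lambda=\max\frac\Phi\Psi.$$
The ratio is unchanged under $(P',P'')\mapsto(tP',t^2P'')$, so the maximum is attained at a jet with $\Psi=1$. Jets with $P'=0$ show that $|dQ|\le\Lambda$ on $T\Sigma$. The flow of each $V_{i\alpha}$ acts on curves, so $V_{i\alpha}$ and $\cT$ act on functions of jets, and $\cT\Phi=((\cT Q)\circ P)''$.

\begin{claim}\label{claim3}
$\cT\Psi\le12\ve$ wherever $\Psi=1$.
\end{claim}

\begin{proof}
Let $\varphi=w+\frac12|x|^2$, whose derivatives of orders $2$, $3$ and $4$ are bounded by $\ve$. Fix $i$, write $V=V_{i\alpha}$, and set
$$\eta_1=D^2\varphi(e_i,x'),\qquad\eta_2=D^2\varphi(e_i,x'')+D^3\varphi(e_i,x',x').$$
Among the coordinates of $P'$ and $P''$, the field $V$ moves only the following:
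$$Vx_i'=z_\alpha',\quad Vz_\alpha'=\eta_1-x_i',\quad Vx_i''=z_\alpha'',\quad Vz_\alpha''=\eta_2-x_i''.$$
Hence $V|P'|^2=2z_\alpha'\eta_1$ and $V|P''|^2=2z_\alpha''\eta_2$. Also
\begin{align*}
V\eta_1&=z_\alpha D\varphi_{ii}(x')+z_\alpha'\varphi_{ii},\\
V\eta_2&=z_\alpha D\varphi_{ii}(x'')+z_\alpha D^2\varphi_{ii}(x',x')+2z_\alpha'D\varphi_{ii}(x')+z_\alpha''\varphi_{ii}.
\end{align*}
When $\Psi=1$ we have $|P'|,|P''|\le1$ and $|P'|^2+|P''|\le\sqrt2$. So $|\eta_1|\le\ve$ and $|\eta_2|\le\sqrt2\ve$, and the vectors $(V_{i\alpha}\eta_1)_\alpha$ and $(V_{i\alpha}\eta_2)_\alpha$ in $\R^4$ have lengths at most $2\ve$ and $5\ve$. Summing over $\alpha$,
\begin{gather*}
\sum_\alpha(V|P'|^2)^2\le4\ve^2,\qquad\sum_\alpha V^2|P'|^2\le8\ve(1+\ve)+4\ve,\\
\sum_\alpha V^2|P''|^2\le8\sqrt2\,\ve(1+\sqrt2\ve)+10\ve.
\end{gather*}
It follows that $\sum_\alpha V^2(\Psi^2)\le(34+8\sqrt2)\ve+40\ve^2\le48\ve$. Since $2V^2\Psi\le V^2(\Psi^2)$ where $\Psi=1$, the claim follows.
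\end{proof}

At the maximizing jet, $\Phi-\Lambda\Psi$ attains its maximum value $0$. Hence $\cT\Phi\le\Lambda\cT\Psi\le12\ve\Lambda$ there. At the same jet we have $\Phi=\Lambda$, $|Q'|\le\Lambda$, $|\beta'|\le\ve$ and $|\beta''|\le\sqrt2\ve$. So
$$(\beta Q)''\ge(1-3\ve)\Lambda-\sqrt2\,\ve Q.$$
Using $f''\le0$,
$$(f(u))''\le\ve|u''|=\ve\big|(|z'|^2+z\cdot z'')Q+2(z\cdot z')Q'+\tfrac12|z|^2\Phi\big|\le\sqrt2\,\ve Q+\tfrac52\ve\Lambda.$$
Inserting these bounds in \eqref{Q} gives $(1-\frac{35}2\ve)\Lambda\le2\sqrt2\,\ve Q$. By \eqref{Q0}, $\Lambda<\frac14$.

Now let $p\in\partial\Omega_0$ and let $Y$ be a unit vector, with its sign chosen so that $w_Y(p)\ge0$. Along the inward normal at $p$ we have $w\ge t|\nabla w(p)|-\frac12(1+\ve)t^2$. Since $w\le\frac12$, this forces $|\nabla w(p)|^2\le1+\ve$. The triple
$$P=(p,0),\qquad P'=(0,\sqrt{w_Y}\,e_1),\qquad P''=(Y,0)$$
satisfies the first two derivatives of the equation $|z|^2=2w$, so it is the jet of a curve in $\Sigma$. For this jet $\Phi=Q_Y$ and $\Psi=(1+w_Y^2)^{1/2}$. Therefore, at $p$,
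$$u_{YY}=Qw_{YY}+2w_YQ_Y\le-\frac{20}{21}\cdot\frac{29}{30}+2\Lambda\sqrt{(1+\ve)(2+\ve)}<-\frac9{10}+\frac34<0.$$

Returning to the original coordinates, $D^2u<0$ on $\partial\Omega$. By \eqref{propagate} and the strong maximum principle for $\cL u_{ee}\ge0$, we get $D^2u<0$ on $\ov\Omega$. \qed

\section{Necessity of the contact parabola condition}\label{sec4}

We now prove Theorem \ref{thm3}. For a graph $y=\rho(x)$, condition \eqref{aff} is equivalent to $3\rho''\rho''''\ge5(\rho''')^2$, and it is invariant under affine maps \cite{Bl}. Near any point of a curve with positive curvature we can choose affine coordinates in which
\begin{equation}\label{normalform}
\rho(x)=\tfrac12x^2+cx^4+O(x^5).
\end{equation}
In these coordinates the third order contact parabola is $y=x^2/2$, and \eqref{aff} says that $c\ge0$.

Suppose that every affine image of $\Omega\subset\R^n$ has a concave torsion function. Fix a unit vector $e$. For $\delta>0$ let $u_\delta$ solve
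$$(\partial_e^2+\delta\Delta)u_\delta=-1\quad\text{in }\Omega,\qquad u_\delta=0\quad\text{on }\partial\Omega.$$
After a linear change of variables this is a torsion problem, so $u_\delta$ is concave. There is a radius $R$ such that each boundary point has a tangent ball $B_R(x_0)$ containing $\Omega$. Comparison with $\frac12(R^2-|x-x_0|^2)$ gives $0\le u_\delta\le R\operatorname{dist}(\cdot,\partial\Omega)$.

Along a sequence $\delta\to0$, the $u_\delta$ therefore converge locally uniformly to a concave function $U$. It vanishes on $\partial\Omega$ and satisfies $U_{ee}=-1$ in the sense of distributions. So $2U(x)$ is the product of the distances from $x$ to the two ends of the chord through $x$ parallel to $e$.

Take a two dimensional section of $\Omega$ and a point on its boundary. Choose coordinates in that plane as in \eqref{normalform}, and let $e$ point along the $x$-axis. The chord at height $y$ has ends
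$$x_\pm=\pm\sqrt{2y}\,(1-2cy)+O(y^2).$$
Thus $U(0,y)$ is a positive multiple of $-x_+x_-=2y-8cy^2+O(y^{5/2})$. As $U$ is concave, $c\ge0$. This proves the first assertion of the theorem, and with it (d)$\Rightarrow$(a).

Now let $n=2$. Since (c)$\Rightarrow$(d) is trivial, it remains to prove (a)$\Rightarrow$(b)$\Rightarrow$(c).

Assume (a). Parametrize $\partial\Omega$ by the normal angle $\theta$ and put $\psi=K^{1/3}$. Then
$$\psi_{\theta\theta}+\psi=\tfrac19K^{-11/3}(9K^4+3KK_{ss}-5K_s^2)\ge0.$$
Let $\psi_0$ and $h_0$ be the corresponding function and the support function of the contact parabola at $\theta_0$. They are defined on an open interval $\mathcal I\ni\theta_0$ of length $\pi$, on which $(\psi_0)_{\theta\theta}+\psi_0=0$. Any function $g$ with $g(\theta_0)=g_\theta(\theta_0)=0$ and $g_{\theta\theta}+g\ge0$ on $\mathcal I$ satisfies
$$g(\theta)=\int_{\theta_0}^\theta\sin(\theta-t)\,(g_{\theta\theta}+g)(t)\,dt\ge0\qquad\text{on }\mathcal I.$$
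Taking $g=\psi-\psi_0$ gives $\psi\ge\psi_0$. We may then take $g=h_0-h$, for which $g_{\theta\theta}+g=\psi_0^{-3}-\psi^{-3}\ge0$. Hence $h\le h_0$ on $\mathcal I$, which is (b).

Assume (b). This condition is affine invariant, so it is enough to prove concavity on $\Omega$ itself. Choose Euclidean coordinates centered at $p\in\partial\Omega$, with the $y$-axis along the inward normal. The contact parabola is the zero set of a polynomial
$$w=\ell y-\tfrac12(\alpha x+\beta y)^2,\qquad\ell>0,\quad\alpha^2+\beta^2=1.$$
It satisfies $\Delta w=-1$, and $w\ge0$ on $\Omega$ by (b). Third order contact means that $K=\alpha^2/\ell$ and $K_s=3\alpha^3\beta/\ell^2$ at $p$. Therefore
$$\Gamma(p)\le K+\frac{K_s^2}{9K^3}=\frac1\ell=\frac1{|\nabla w(p)|},$$
and Theorem \ref{thm1} gives (c). \qed

\begin{remark}
Condition \eqref{aff} involves four derivatives of the boundary, and it can be destroyed by a perturbation of a ball which is arbitrarily small in $C^{3,\gamma}$, $\gamma<1$; see the construction in \cite[Section 4]{CW}. By Theorem \ref{thm3}, some affine image of the perturbed ball has a torsion function which is not concave. So the $C^4$ pinching in Theorem \ref{thm2} cannot be weakened to $C^{3,\gamma}$ pinching.
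\end{remark}

\begin{thebibliography}{99}

\bibitem{Bl} Blaschke, W., \emph{Vorlesungen \"uber Differentialgeometrie II: Affine Differentialgeometrie}, Springer, Berlin, 1923.

\bibitem{B} Borell, C., \emph{Greenian potentials and concavity}, Math. Ann. 272 (1985), 155--160.

\bibitem{BO} Brezis, H., Oswald, L., \emph{Remarks on sublinear elliptic equations}, Nonlinear Anal. 10 (1986), 55--64.

\bibitem{CNS} Caffarelli, L., Nirenberg, L., Spruck, J., \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985), 261--301.

\bibitem{CW} Chau, A., Weinkove, B., \emph{Concavity of solutions to semilinear equations in dimension two}, arXiv:2204.02384.

\bibitem{C} Colesanti, A., \emph{Brunn--Minkowski inequalities for variational functionals and related problems}, Adv. Math. 194 (2005), 105--140.

\bibitem{HNS} Hamel, F., Nadirashvili, N., Sire, Y., \emph{Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples}, Amer. J. Math. 138 (2016), 499--527.

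\bibitem{HNST} Henrot, A., Nitsch, C., Salani, P., Trombetti, C., \emph{Optimal concavity of the torsion function}, J. Optim. Theory Appl. 178 (2018), 26--35.

\bibitem{KM} Keady, G., McNabb, A., \emph{The elastic torsion problem: solutions in convex domains}, New Zealand J. Math. 22 (1993), 43--64.

\bibitem{Ken} Kennington, A.U., \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. 34 (1985), 687--704.

\bibitem{Kor} Korevaar, N., \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem{K} Kosmodem'yanskii, A.A., \emph{Sufficient conditions for the concavity of the solution of the Dirichlet problem for the equation $\Delta u=-1$}, Mat. Zametki 42 (1987), 537--542.

\bibitem{Kr} Krylov, N.V., \emph{Smoothness of the payoff function for a controllable diffusion process in a domain}, Math. USSR-Izv. 34 (1990), 65--95.

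\bibitem{LS} Longinetti, M., Salani, P., \emph{On the Hessian matrix and Minkowski addition of quasiconvex functions}, J. Math. Pures Appl. 88 (2007), 276--292.

\bibitem{M} Makar-Limanov, L.G., \emph{Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region}, Mat. Zametki 9 (1971), 89--92.

\bibitem{NS} Nguyen, X.H., Stancu, A., \emph{Concavity of the Ornstein--Uhlenbeck torsion function on centered ellipses and its failure on convex domains}, arXiv:2610.31405.

\bibitem{S} Steinerberger, S., \emph{On concavity of solutions of the nonlinear Poisson equation}, arXiv:2103.17187.

\end{thebibliography}

\end{document}
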